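\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\bT}{\overline T}
\newcommand{\Ray}{\mathcal R}
\newcommand{\sess}{\sigma_{\rm ess}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{remk}[lem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Random walk operators on Euclidean space]{An elementary approach to the
spectrum of random walk operators on Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guillarmou and Michel used microlocal analysis to describe the spectrum near $1$
of the ball walk of step $h$ on $\R^d$, for tempered and for Gaussian densities.
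We give a short proof of their two spectral theorems, with the same $O(h^4)$
remainder and the same Weyl bound. It rests on the max-min principle and on one
inequality between quadratic forms, obtained by expanding two squares.
\end{abstract}

\maketitle

\section{Introduction}

Consider a probability measure $d\mu=\rho(x)dx$ on $\R^d$ whose density is $C^1$,
bounded and positive. For $h>0$, write $m_h(x)=\mu(B_h(x))$ for the mass of the
ball of radius $h$ around $x$. The ball walk jumps from $x$ to a point drawn from
$\mu$ conditioned on this ball. Its transition operator and its stationary
probability are
\[
T_hf(x)=\frac1{m_h(x)}\int_{B_h(x)}f\,d\mu,\qquad
d\nu_h=\frac{m_h\,d\mu}{Z_h},\quad Z_h=\int m_h\,d\mu .
\]
On $L^2(d\nu_h)$, the operator $T_h$ is a self-adjoint contraction. Its eigenvalue
$1$ is simple, because the quadratic form of $1-T_h$ is a positive multiple of
$\iint_{|x-y|<h}|f(x)-f(y)|^2d\mu(x)d\mu(y)$.

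On compact state spaces, the top of the spectrum of such walks was related to a
Laplacian in \cite{DL}, \cite{LM} and \cite{DLM}. The case of $\R^d$ was settled by
Guillarmou and Michel \cite{GM}, and their result was applied to surfaces with
cusps in \cite{CGM}. Our purpose is to give a simpler proof of Theorems 1.1 and 1.2
of \cite{GM}. They concern two classes of densities. Throughout,
$\Delta=-\sum_i\partial_{x_i}^2$ is the non-negative Laplacian.

\medskip
\noindent\textbf{Case 1: tempered density.} We call $\rho$ \emph{tempered} when
$|\nabla\rho|\le C\rho$ on $\R^d$. We call it \emph{of exponential type} when it is
moreover smooth and
\begin{equation}\label{hyp}
|\partial^m\rho|\le C_m\rho\quad\text{for all }m\in\N^d,\qquad
\kappa:=\liminf_{|x|\to\infty}\frac{-\Delta\rho(x)}{\rho(x)}>0 .
\end{equation}
Since $\rho>0$, it makes no difference whether the bounds on $\partial^m\rho$ are
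required everywhere or only outside a ball.

\medskip
\noindent\textbf{Case 2: Gaussian density.} Here
$\rho(x)=\beta e^{-\alpha|x|^2}$, with $\alpha>0$ and $\beta$ the normalising
constant. The formula for $\kappa$ then gives $\kappa=+\infty$.

\medskip
Let $\E$ denote the mean over $z$ in the unit ball of $\R^d$, with respect to
Lebesgue measure. We introduce
\begin{gather*}
G_d(\xi)=\E\cos(z\cdot\xi),\qquad
g_h(x)=\frac{\E\rho(x+hz)}{\rho(x)},\qquad a_h=g_h^{-1/2},\\
M=\inf_{\R^d}G_d,\qquad A_h=\limsup_{|x|\to\infty}a_h^2(x),\qquad
\gamma_d=\frac1{2(d+2)} .
\end{gather*}

When $\rho$ is of exponential type or Gaussian, the model for $T_h$ is the
Schr\"odinger operator
\[
L_\rho=\Delta+V,\qquad V=-\Delta\rho/\rho,
\]
on $L^2(dx)$. Its quadratic form is $\int\rho^2|\nabla(u/\rho)|^2dx$, so it is
non-negative and its kernel is spanned by $\rho$. For a density of exponential
type, $V$ is bounded and $\sess(L_\rho)\subset[\kappa,\infty[$. This follows from
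Weyl's theorem that a relatively compact symmetric perturbation does not change
the essential spectrum \cite[Section XIII.4]{RS}: indeed $L_\rho$ differs from
$\Delta+\max(V,\kappa)$ by a bounded potential tending to $0$ at infinity. For a
Gaussian density, $V=4\alpha^2|x|^2-2d\alpha$ and $L_\rho$ is a harmonic
oscillator. It has an orthonormal basis of Hermite eigenfunctions, which are
polynomials times $e^{-\alpha|x|^2}$, with eigenvalues
$4\alpha(n_1+\dots+n_d)$, $n\in\N^d$. In both cases we write
\[
0=\mu_0<\mu_1\le\mu_2\le\cdots
\]
for the finite or infinite list of eigenvalues of $L_\rho$ in $[0,\kappa[$,
repeated according to multiplicity.

\begin{thm}[Guillarmou--Michel]\label{thm:temp}
Let $\rho$ be tempered.

\noindent{\rm (i)} For every $h>0$ one has $\sess(T_h)\subset[MA_h,A_h]$, with
equality if $a_h^2(x)\to A_h$ as $|x|\to\infty$.

\noindent{\rm (ii)} Let $\rho$ be of exponential type. Then
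$A_h=1-\gamma_d\kappa h^2+O(h^4)$. Fix $\eta\in\,]0,1[$ and let
$\mu_0,\dots,\mu_k$ be the eigenvalues of $L_\rho$ in $[0,\eta\kappa]$. There are
$C,h_0>0$ such that, for $0<h\le h_0$, the operator $T_h$ has at least $k+1$
eigenvalues above $A_h$, counted with multiplicity, and the largest ones
$1=\la_0(h)>\la_1(h)\ge\dots\ge\la_k(h)$ satisfy
\begin{equation}\label{main}
\big|\la_j(h)-1+\gamma_d\mu_jh^2\big|\le Ch^4,\qquad 0\le j\le k .
\end{equation}
\end{thm}

For a Gaussian density there is no restriction on $k$, and the eigenvalues can be
counted in a fixed neighbourhood of $1$.

\begin{thm}[Guillarmou--Michel]\label{thm:gauss}
Let $\rho$ be Gaussian. Then $T_h$ is compact. For each $k\in\N$ there are
$C,h_0>0$ such that its $k+1$ largest eigenvalues, counted with multiplicity,
satisfy \eqref{main} for $0<h\le h_0$. Furthermore, there are $C,h_0,\delta_0>0$
such that the number $N(\la,h)$ of its eigenvalues in $[1-\la,1]$ obeys
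\begin{equation}\label{weyl}
N(\la,h)\le C(1+\la h^{-2})^d,\qquad 0\le\la\le\delta_0,\quad 0<h\le h_0 .
\end{equation}
\end{thm}

In \cite{GM}, the proof of \eqref{main} follows the scheme of \cite{LM}.
Regularity and decay estimates for the eigenfunctions of $T_h$ are derived from
the semiclassical pseudodifferential calculus, and multiplicities are identified
by extracting convergent subsequences. A second microlocal argument, with the
Helffer--Sj\"ostrand formula and G{\aa}rding's inequality, gives \eqref{weyl}.

The proof below needs no pseudodifferential calculus and no information on the
eigenfunctions of $T_h$. A lower bound on $\la_j(h)$ comes at once from testing on
eigenfunctions of $L_\rho$. The obstacle to an upper bound is that
$h^{-2}(1-T_h)$ is a bounded operator, so it cannot dominate $L_\rho$. We compare
it instead with $Q(1+tQ)^{-1}$, where $Q$ is $L_\rho$ plus a constant and $t$ is of
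order $h^2$. This operator is bounded, has the same eigenfunctions as $Q$, and
its low eigenvalues are within $O(h^2)$ of those of $Q$. The comparison bounds all
the $\la_j(h)$ at once, for both classes of densities, and so it also yields
\eqref{weyl}.

Several ingredients have antecedents. Extreme eigenvalues of a Fourier multiplier
placed between two decaying weights were studied by Widom \cite{Wi} and Sobolev
\cite{So}. Our lower bound is the usual test function argument, as in \cite{So};
the converse bound is obtained there by compactness, without a rate. Variational
Weyl bounds for ball averages on metric measure spaces appear in \cite{BIK}.
Closest in spirit are the resolvent estimates behind the Trotter--Kato formula
\cite{ITTZ} and the continuum limit of lattice Schr\"odinger operators \cite{NT}.
In particular, \cite[Section 2]{NT} also compares the inverses of two symbols and
uses a relative bound for the Laplacian; there such a bound is needed for the
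approximating operators too, and here only for the limit. Finally,
$Q(1+tQ)^{-1}$ is the classical Yosida approximation of $Q$, and expanding a square
is the usual duality bound for a positive quadratic form. No result of these
papers is used.

Section \ref{sec:ess} treats the essential spectrum. The comparison inequality is
proved in Section \ref{sec:spec}, and \eqref{main} and \eqref{weyl} are deduced
from it in Section \ref{sec:proof}. We do not revisit the applications to total
variation given in \cite[Section 5]{GM}.

\section{Essential spectrum}\label{sec:ess}

This section is a condensed form of the arguments of \cite[Section 2]{GM}, which
were already elementary. Norms and scalar products are those of $L^2(dx)$, and the
Fourier transform is unitary. As our operators commute with complex conjugation,
we take functions of $x$ to be real valued. We set
\[
\eps=\gamma_dh^2 ,
\]
and note that $\E z_iz_j=2\gamma_d\delta_{ij}$, while the moments of $z$ of odd
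order vanish.

The averaging operator $\bT_hu(x)=\E u(x+hz)$ is the Fourier multiplier with
symbol $G_d(h\xi)$. The function $G_d$ is continuous, has maximum $G_d(0)=1$, and
tends to $0$ at infinity by the Riemann--Lebesgue lemma. Hence $M\le0$ and
$\sigma(\bT_h)=\sess(\bT_h)=[M,1]$. By definition,
\begin{equation}\label{conj}
\rho\,T_hf=g_h^{-1}\,\bT_h(\rho f),\qquad d\nu_h={\rm const}\cdot\rho^2g_h\,dx .
\end{equation}
Thus a multiple of $f\mapsto\rho f/a_h$ is a unitary map from $L^2(d\nu_h)$ onto
$L^2(dx)$ which turns $T_h$ into $a_h\bT_ha_h$.

The function $a_h$ is bounded. If $\rho$ is tempered, this is because $\log\rho$ is
Lipschitz, so that $e^{-Ch}\le g_h\le e^{Ch}$. If $\rho$ is Gaussian, the symmetry
$z\mapsto-z$ and the inequality $\cosh s\ge1+s^2/2$ give
\begin{equation}\label{ggauss}
g_h(x)=\E\big[e^{-\alpha h^2|z|^2}\cosh(2\alpha h\,x\cdot z)\big]
\ge e^{-\alpha h^2}(1+4\alpha^2\eps|x|^2),
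\end{equation}
and $a_h$ even tends to $0$ at infinity.

\begin{prop}\label{prop:ess}
Assertion {\rm (i)} of Theorem \ref{thm:temp} holds, and $T_h$ is compact when
$\rho$ is Gaussian.
\end{prop}

\begin{proof}
Let $b$ be a bounded function such that $a_h-b\to0$ at infinity. The operator
$(a_h-b)\bT_h$ is the norm limit, as $R\to\infty$, of the Hilbert--Schmidt
operators $\mathbf 1_{|x|<R}(a_h-b)\bT_h$. It is therefore compact, and so is
\[
a_h\bT_ha_h-b\bT_hb=(a_h-b)\bT_ha_h+b\bT_h(a_h-b).
\]
In the Gaussian case, take $b=0$. In the tempered case, take
$b=\min(a_h,A_h^{1/2})$. Then $MA_h\le Mb^2\le b\bT_hb\le b^2\le A_h$ as quadratic
forms, and the inclusion follows from Weyl's theorem. If $a_h^2\to A_h$, the
choice $b=A_h^{1/2}$ gives $\sess(T_h)=A_h\,\sess(\bT_h)=[MA_h,A_h]$.
\end{proof}

\begin{lem}\label{lem:taylor}
There is $C>0$ such that, for $0<h\le1$,
\begin{equation}\label{taylor}
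|g_h-1-\eps V|\le C\eps^2\omega ,
\end{equation}
where $\omega=1$ if $\rho$ is of exponential type and $\omega(x)=e^{C|x|}$ if
$\rho$ is Gaussian. In the first case, $A_h=1-\eps\kappa+O(\eps^2)$.
\end{lem}

\begin{proof}
Expand $\rho(x+hz)$ to third order in $h$ and take the mean in $z$. This gives
\[
\big|\E\rho(x+hz)-\rho(x)+\eps\Delta\rho(x)\big|
\le Ch^4\sup_{|y-x|\le1}|\nabla^4\rho(y)| .
\]
The supremum is at most $C\omega(x)\rho(x)$. In the first case this follows from
\eqref{hyp} and the Lipschitz bound on $\log\rho$. In the second it follows from
$|\nabla^4\rho(y)|\le C(1+|y|)^4\rho(y)$ and $\rho(y)\le e^{2\alpha|x|}\rho(x)$.
Finally, when $\omega=1$, \eqref{taylor} shows that
$A_h^{-1}=\liminf_{|x|\to\infty}g_h=1+\eps\kappa+O(\eps^2)$.
\end{proof}

\noindent\textbf{Convention.} From now on $\rho$ is of exponential type or
Gaussian, and $0<h\le1$. Constants never depend on $h$.

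\section{Analysis of the quadratic form of $T_h$}\label{sec:spec}

Fix a constant $c\ge0$ such that $V+c\ge1$, and put
\[
W=V+c,\qquad Q=L_\rho+c=\Delta+W,\qquad P_h=\eps^{-1}(1-\bT_h).
\]
Then $Q\ge1$, and $P_h$ is the Fourier multiplier with symbol
$p_h(\xi)=\eps^{-1}(1-G_d(h\xi))$, which is positive for $\xi\ne0$. By
\eqref{conj}, the Rayleigh quotient of $T_h$ at $f\in L^2(d\nu_h)$, expressed in
terms of $u=\rho f$, is
\begin{equation}\label{ray}
\Ray_h(u)=\frac{\|u\|^2-\eps\ps{P_hu}{u}}{\int g_hu^2\,dx}.
\end{equation}
Here $u$ ranges over $L^2(g_hdx)$, which is contained in $L^2(dx)$ since $a_h$ is
bounded.

\subsection{Preliminary estimates}
We need one estimate for each of $p_h$, $g_h$ and $Q$.

\begin{lem}\label{lem:prelim}
There is $C>0$ such that
\begin{align}
|\xi|^{-2}\le p_h(\xi)^{-1}&\le|\xi|^{-2}+C\eps
   &&\text{for }\xi\ne0,\label{symb}\\
g_h&\ge1+\eps V-C\eps^2W
   &&\text{on }\R^d,\label{weight}\\
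\|\Delta w\|&\le C\|Qw\|
   &&\text{for $w$ in the domain of }Q.\label{graph}
\end{align}
\end{lem}

\begin{proof}
For $\xi\ne0$, the number $1-G_d(\xi)=\E(1-\cos(z\cdot\xi))$ is positive and at
most $\gamma_d|\xi|^2$. It equals $\gamma_d|\xi|^2+O(|\xi|^4)$ near $0$ and tends
to $1$ at infinity. So the continuous function
\[
\frac1{1-G_d(\xi)}-\frac1{\gamma_d|\xi|^2}
\]
is non-negative and bounded on $\R^d\setminus\{0\}$. Evaluating it at $h\xi$ and
multiplying by $\eps$ gives \eqref{symb}.

If $\rho$ is of exponential type, \eqref{weight} follows from \eqref{taylor}, and
\eqref{graph} holds because $W$ is bounded and $\|w\|\le\|Qw\|$.

Let $\rho$ be Gaussian. The identity in \eqref{ggauss} gives
\[
g_h(x)\ge\E\big[(1-\alpha h^2|z|^2)(1+2\alpha^2h^2(x\cdot z)^2)\big]
\ge1+\eps V(x)-2\alpha^3h^4|x|^2,
\]
and \eqref{weight} follows since $4\alpha^2|x|^2\le W$. If $w$ is a finite linear
combination of Hermite functions, integration by parts gives
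\[
\|Qw\|^2=\|\Delta w\|^2+\|Ww\|^2+2\int W|\nabla w|^2dx-8d\alpha^2\|w\|^2 .
\]
Hence $\|\Delta w\|^2+\|Ww\|^2\le(1+8d\alpha^2)\|Qw\|^2$. Such $w$ form a core
for $Q$, so the bound extends to the whole domain.
\end{proof}

\subsection{The comparison inequality}
The following proposition is the main step.

\begin{prop}\label{prop:key}
There is $C_1>0$ such that, with $t=C_1\eps$, every $u\in L^2(dx)$ satisfies
\begin{equation}\label{key}
\ps{P_hu}{u}+\int Wu^2dx\ \ge\ \ps{Q(1+tQ)^{-1}u}{u}.
\end{equation}
\end{prop}

\begin{proof}
Take $C_1=C^3$, with $C$ as in Lemma \ref{lem:prelim}, and let
$w=(1+tQ)^{-1}u$. This function is in the domain of $Q$, so $\Delta w$ and $Ww$
are in $L^2(dx)$. Expand the two pointwise inequalities
\[
W(u-w)^2\ge0,\qquad p_h\big|\hat u-p_h^{-1}|\xi|^2\hat w\big|^2\ge0
\]
and integrate. Since $p_h^{-1}|\xi|^4\le|\xi|^2+C\eps|\xi|^4$ by \eqref{symb}, we
obtain
\begin{align*}
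\int Wu^2dx&\ge2\ps{Ww}{u}-\ps{Ww}{w},\\
\ps{P_hu}{u}&\ge2\ps{\Delta w}{u}-\ps{\Delta w}{w}-C\eps\|\Delta w\|^2 .
\end{align*}
By \eqref{graph}, $C\eps\|\Delta w\|^2\le t\|Qw\|^2$. Adding the two lines, we see
that the left side of \eqref{key} is at least $\ps{Qw}{2u-w-tQw}$. This equals
$\ps{Qw}{u}$, because $w+tQw=u$.
\end{proof}

\section{Proof of Theorems \ref{thm:temp} and \ref{thm:gauss}}\label{sec:proof}

In view of Proposition \ref{prop:ess} and Lemma \ref{lem:taylor}, only the
assertions about eigenvalues remain. For $j\in\N$, define
\begin{equation}\label{maxmin}
\la_j(h)=\sup_{\substack{F\subset L^2(g_hdx)\\ \dim F=j+1}}\
\min_{u\in F\setminus\{0\}}\Ray_h(u).
\end{equation}
The max-min principle \cite[Section 4.5]{Da} says that the terms of this
non-increasing sequence which exceed $\max\sess(T_h)$ are exactly the eigenvalues
of $T_h$ above its essential spectrum, repeated according to multiplicity. We fix
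orthonormal eigenfunctions $e_j\in L^2(dx)$ with $L_\rho e_j=\mu_je_j$.

\subsection{Localisation of the eigenvalues}
We begin with an upper bound which is uniform in $j$.

\begin{prop}\label{prop:upper}
There are $C_2,h_0>0$ such that, for $0<h\le h_0$ and every eigenvalue $\mu_j$,
one has $c\eps\le1/2$ and
\begin{equation}\label{upper}
\la_j(h)\le\Big(1-c\eps+\frac{s_j}{1+C_2s_j}\Big)^{-1},
\qquad\text{where } s_j=\eps(\mu_j+c).
\end{equation}
\end{prop}

\begin{proof}
Take $C\ge c$ in \eqref{weight}, set $\theta=1-C\eps$, and choose $h_0$ so that
$\theta\ge1/2$ for $h\le h_0$. Then
\[
g_h\ge1-c\eps+\theta\eps W,\qquad 1-c\eps\ge\theta .
\]
Any space $F$ in \eqref{maxmin} contains a function $u$ with $\|u\|=1$ which is
orthogonal in $L^2(dx)$ to $e_0,\dots,e_{j-1}$. Consider the non-negative numbers
$X=\eps\ps{P_hu}{u}$ and $Y=\eps\int Wu^2dx$. On the orthogonal complement of
$e_0,\dots,e_{j-1}$, the spectrum of $Q$ lies in $[\mu_j+c,\infty[$, where
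$s\mapsto s/(1+ts)$ is increasing. So Proposition \ref{prop:key} and the spectral
theorem give
\[
X+Y\ge\frac{s_j}{1+C_1s_j}.
\]
On the other hand, \eqref{ray} and $1-X\le(1+X)^{-1}$ give
\[
\Ray_h(u)\le\frac1{(1+X)(1-c\eps+\theta Y)}\le\frac1{1-c\eps+\theta(X+Y)} .
\]
Finally, $\theta^{-1}(1+C_1s_j)\le1+2C\eps+2C_1s_j$. As $\eps\le s_j$, we obtain
\eqref{upper} with $C_2=2C+2C_1$.
\end{proof}

Now fix $k$ as in either theorem, and let $j\le k$. Then $s_j=O(\eps)$, so
\eqref{upper} reads
\[
\la_j(h)\le\big(1+\eps\mu_j+O(\eps^2)\big)^{-1}=1-\eps\mu_j+O(\eps^2).
\]

For the reverse inequality, take $F={\rm span}(e_0,\dots,e_j)$. The integrals
$\int|\nabla u|^2$, $\int|V|u^2$ and $\int\omega u^2$ are finite for $u\in F$; in
the Gaussian case this is due to the decay of the Hermite functions. They are
therefore bounded on the unit sphere of $F$, which does not depend on $h$. By
\eqref{taylor}, $F\subset L^2(g_hdx)$. For $u\in F$ with $\|u\|=1$, the bounds
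\eqref{taylor} and $p_h\le|\xi|^2$ give
\[
\Ray_h(u)\ge\frac{1-\eps\|\nabla u\|^2}{1+\eps\ps{Vu}{u}+O(\eps^2)}
=1-\eps\ps{L_\rho u}{u}+O(\eps^2).
\]
Since $\ps{L_\rho u}{u}\le\mu_j$, we get $\la_j(h)\ge1-\eps\mu_j-O(\eps^2)$.

Thus the numbers \eqref{maxmin} satisfy \eqref{main}. They are the $k+1$ largest
eigenvalues of $T_h$ as soon as $\la_k(h)>\max\sess(T_h)$, and this holds for
small $h$. Indeed, in the Gaussian case $\sess(T_h)=\{0\}$ and $\la_k(h)\to1$. For
a density of exponential type, Lemma \ref{lem:taylor} gives
$\la_k(h)-A_h=\eps(\kappa-\mu_k)+O(\eps^2)$, and $\mu_k<\kappa$. This proves
Theorem \ref{thm:temp}, and Theorem \ref{thm:gauss} except for \eqref{weyl}.

\begin{remk}
Only derivatives of $\rho$ of order at most four were used in \eqref{hyp}.
Moreover, the constant $C$ in Theorem \ref{thm:temp} can be chosen independent of
$\eta$. Indeed $V$ and $\omega$ are bounded in that case, $\mu_j<\kappa$, and
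$\|\nabla u\|^2\le\kappa+\sup|V|$ on the unit sphere of $F$, so all the
remainders above are uniform in $j$.
\end{remk}

\subsection{The Weyl estimate}
Let $\rho$ be Gaussian. Choose $\delta_0\in\,]0,1/2]$, and decrease the number
$h_0$ of Proposition \ref{prop:upper}, so that $C_2(2\delta_0+c\eps)\le1/2$ for
$h\le h_0$. Let $0\le\la\le\delta_0$. As $T_h$ is compact, $N(\la,h)$ is the number
of indices $j$ with $\la_j(h)\ge1-\la$. For such an index, \eqref{upper} and
$(1-\la)^{-1}\le1+2\la$ give
\[
s_j\le(2\la+c\eps)(1+C_2s_j)\le2\la+c\eps+\frac{s_j}2 ,
\]
that is, $\mu_j\le c+4\la/\eps$. The $\mu_j$ are the numbers
$4\alpha(n_1+\dots+n_d)$ with $n\in\N^d$, hence
\[
N(\la,h)\le\Big(1+\frac{c+4\la/\eps}{4\alpha}\Big)^d\le C(1+\la h^{-2})^d .
\]
This is \eqref{weyl}, and Theorem \ref{thm:gauss} is proved. \qed

\end{document}
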